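# Exponential convergence of statistically consistent closures in FRG-DFT

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional-renormalization-group density functional theory (FRG-DFT) obtains a free-energy functional from an infinite hierarchy of flow equations, which must be closed at a finite order $K$. Wang, Degen, and Liang found an exact closure for a single Bose-Hubbard site and argued that closures should keep the density correlators statistically consistent. We prove that statistical consistency alone forces convergence. For the Bose-Hubbard model with hopping on any finite lattice, at any repulsion, density, and positive temperature, every consistent flow gives the free energy, chemical potentials, and density correlators with error at most $[n_B/(1+n_B)]^{K-o(K)}$. Here $n_B$ is the largest occupation number of the Kohn-Sham system. The exponential rate does not depend on the interaction. It is optimal without hopping, and the worst-case error remains exponential with hopping. A nonasymptotic bound and a counterexample show that, for a prescribed chemical potential, the required order is proportional to the volume. We also prove convergence for lattice fermions, with error $K^{-K/2}e^{O(K)}$, and for confined continuum gases with bounded interactions, with error $e^{-cK/\ln K}$.

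## I. Introduction

Density functional theory describes a quantum many-body system through its one-body density. The theorems of Hohenberg, Kohn, and Mermin [1] guarantee that a functional exists, but give no controlled way to compute it. FRG-DFT [2] approaches this problem by switching on the interaction continuously and following the connected density correlators. It has been tested on toy models [3] and applied to one-dimensional nuclear systems and the electron gas [4]. The flow of the $k$th correlator involves the next two, so every calculation needs a closure.

Wang, Degen, and Liang [5] compared four closures in the single-site Bose-Hubbard (SSBH) model, after deriving the self-interaction correction (SIC) that the flow must contain. Their maximum-entropy closure is exact because the occupation distribution of one site is a discrete Gaussian. They proposed statistical consistency of the correlators as a general requirement. In their subsequent study of the Lipkin model [6], an analogous closure performs best but is approximate. These benchmarks leave three issues open.

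The first is whether consistency guarantees accuracy in general. Once particles hop, the correlators depend on space and imaginary time, and the single-site explanation no longer applies.

The second is the order needed for a given accuracy, and its dependence on density, coupling, and volume.

The third is whether the principle extends to fermions and continuum systems, where the correlators need not be moments of a positive path measure.

Positivity has long been used to turn moments into bounds. Examples include the Bessis-Moussa-Villani bounds on partition functions [7], moment and thermal bootstrap methods [8], and moment relaxations of dynamical equations [9]. Convergence is also known for certain closures of kinetic and stochastic equations [10]. We know of no convergence theorem for the FRG-DFT hierarchy. Two features make it difficult. The bosonic perturbation series has zero radius of convergence, and at fixed density the closure feeds back on the flow through the chemical potential.

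Here we prove error bounds that hold simultaneously for all consistent closures. Section II sets up the flow and Sec. III defines consistency. Section IV states the results for the three issues, and Sec. V gives a summary. The main proofs are in Appendices A–D. All results are analytical.

## II. General formalism of FRG-DFT

### A. Hamiltonian and worldline measure

We measure energies in units of the temperature, so $\beta=1$. On a lattice of $V$ sites, consider

$$
\hat H_{\lambda,\mu}=\sum_{x,y}h_{xy}\hat a_x^\dagger\hat a_y+\lambda U(\hat n)-\mu\cdot\hat n,\qquad
U(n)=\frac12\sum_{x,y}v_{xy}(n_xn_y-\delta_{xy}n_x). \tag{1}
$$

The matrices $h$ and $v$ are real and symmetric. The hopping amplitudes $t_{xy}=-(1-\delta_{xy})h_{xy}$ are nonnegative. We assume superstability,

$$
U(n)\ge a\sum_xn_x^2-bN,\qquad N=\sum_xn_x, \tag{2}
$$

with $a>0$ and $b\ge0$. An on-site repulsion $g$ has $a=b=g/2$.

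The reference Hamiltonian $h$ includes its chemical potential and has lowest eigenvalue $\Delta>0$. Its density is denoted by $\rho$, so $h$ is the Kohn-Sham Hamiltonian of $\rho$. Every positive density arises for a suitable diagonal of $h$. Indeed, $\mu\cdot\rho+\operatorname{Tr}\ln(1-e^{\mu-h})$ tends to $-\infty$ at infinity and at the boundary of the domain $h-\mu>0$, and so has a stationary point.

The convergence rates will involve

$$
r=e^{-\Delta}=\frac{n_B}{1+n_B},\qquad r_{\rm loc}=\max_x\frac{\rho_x}{1+\rho_x}\le r, \tag{3}
$$

where $n_B=1/(e^\Delta-1)$. The two numbers coincide when $t=0$.

Let $\Omega$ be the set of right-continuous step paths $n(\tau)$, $0\le\tau<1$, with nonnegative integer occupations and constant $N$. Expanding the free thermal trace in the hopping gives a probability measure $P_0$ on $\Omega$ [11], with expectation $E_0$. Its moments are the time-ordered free density correlators. The ideal-gas formulas give

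$$
P_0(N=0)\ge(1-r)^V,\qquad E_0\,e^{(\Delta-\eta)N}\le(1-e^{-\eta})^{-V}\quad(0<\eta<\Delta). \tag{4}
$$

If $N_{\rm hop}$ counts the hops of a path, then for $\theta>0$,

$$
E_0\big[e^{\theta(N+2N_{\rm hop})}\,\big|\,N=n\big]\le e^{\psi(\theta)n},\qquad \psi(\theta)=\theta+(e^{2\theta}-1)\|t\|. \tag{5}
$$

This holds because the exponential replaces $h$ in the trace by $h-\theta-(e^{2\theta}-1)t\ge h-\psi(\theta)$.

### B. Legendre transform

With $S=\int_0^1U(n(\tau))\,d\tau$ and $X_x=\int_0^1n_x(\tau)\,d\tau$, define

$$
W(\lambda,\mu)=\ln E_0\,e^{-\lambda S+\mu\cdot X},\qquad
\Gamma_\lambda=\sup_\mu\,[\mu\cdot\rho-W(\lambda,\mu)]. \tag{6}
$$

The interacting worldline measure is $P_{\lambda,\mu}=e^{-\lambda S+\mu\cdot X-W}P_0$. The quantity $\Gamma_1$ is the exact free-energy functional at $\rho$ minus its known noninteracting value.

**Lemma 1.** The supremum in Eq. (6) is attained at a unique $\mu_\lambda^*$, which is smooth on $[0,1]$ and satisfies $\mu_0^*=0$. The same holds if $P_0$ is replaced by a probability measure $P'\le{\rm const}\cdot P_0$ with the same first two correlators.

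*Proof.* By Eqs. (2) and (4), $W$ is smooth on the relatively open set where $\lambda>0$ or $\max_x\mu_x<\Delta$. Its Hessian in $\mu$ is the covariance of $X$. This is positive definite, because the empty path and the paths with one particle at rest have positive weight.

Jensen's inequality gives

$$
W(\lambda,\mu)\ge W(0,\mu')+(\mu-\mu')\cdot\langle X\rangle_{0,\mu'}-\lambda\langle S\rangle_{0,\mu'}.
$$

As $\mu'$ varies near zero, $\langle X\rangle_{0,\mu'}$ covers a ball around $\rho$. Hence, for some $c>0$ and $C$,

$$
W(\lambda,\mu)-\mu\cdot\rho\ge c|\mu|-C. \tag{7}
$$

For $\lambda>0$ the maximizer therefore exists, and for $\lambda=0$ it is $\mu=0$. Strict convexity and the implicit function theorem give uniqueness and smoothness. For $P'$, the covariance at $(0,0)$ is the free one and remains nondegenerate under positive reweighting, so the same argument applies. ∎

### C. Flow equations

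Along a source path $\mu_\lambda$, let $G^{(0)}=w_\lambda$ denote the running value of $W$. Let $G^{(k)}(I)$ be the connected correlator at a list $I$ of $k$ space-time points. Differentiation gives

$$
\begin{aligned}
\partial_\lambda G^{(k)}(I)=\int_0^1d\tau\Big\{&\sum_x\dot\mu_x\,G^{(k+1)}(x\tau,I)-\frac12\sum_{x,y}v_{xy}\Big[G^{(k+2)}(x\tau,y\tau,I)\\
&+\sum_{I'\subseteq I}G(x\tau,I')\,G(y\tau,I\setminus I')-\delta_{xy}G^{(k+1)}(x\tau,I)\Big]\Big\}.
\end{aligned} \tag{8}
$$

The last term is the SIC. For one site at fixed density, $k=0,1,2$ give the flows of $\Gamma$, $\mu$, and $G^{(2)}$ in Ref. [5].

## III. Truncation of the hierarchy

An *order-$K$ flow* consists of a source path and functions $G^{(0)},\dots,G^{(K+2)}$ on $0\le\lambda\le1$, with the following properties.

- The source is absolutely continuous, with $\mu_0=0$ and $\dot\mu\in L^2$.
- For $k\le K$, the function $G^{(k)}$ is absolutely continuous in $\lambda$, starts at its free value, and obeys Eq. (8).

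The closure that supplies $G^{(K+1)}$ and $G^{(K+2)}$ is arbitrary. The flow has *fixed density* if $\int_0^1G^{(1)}(x\tau)\,d\tau=\rho_x$ throughout. It then predicts the free energy $\Gamma^K=\mu_1\cdot\rho-w_1$. Reference [5] uses $K=2$.

### A. Failure of the unconstrained hierarchy

Even the infinite hierarchy does not determine the free energy. On one site with static correlators, the $k$th equation can be solved for $G^{(k+2)}$ in terms of lower correlators and their derivatives.

Take $\mu_\lambda=\mu^*_\lambda$, $G^{(1)}=\rho$, and any smooth $w_\lambda$ that is exact for $\lambda\le1/2$. Solving recursively produces a solution of all the equations with the correct initial values and an arbitrary $w_1$. This is the mechanism of Tychonoff's nonuniqueness for the heat equation [12]. An additional condition is therefore necessary.

### B. Consistent truncation schemes

**Definition.** An order-$K$ flow is *statistically consistent* if, for each $\lambda$, the functions $G^{(1)},\dots,G^{(K)}$ are the cumulants of some probability measure $\omega_\lambda$ on $\Omega$.

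No ansatz for $\omega_\lambda$ is assumed, and no bound on its moments. For one site, the condition says that the running cumulants belong to some distribution on the nonnegative integers.

Consistent flows exist at every order. Take any $P'$ as in Lemma 1 that reproduces the first $K$ free correlators. The *reweighted flow*

$$
\omega_\lambda\propto e^{-\lambda S+\mu_\lambda\cdot X}P' \tag{9}
$$

is consistent, and Lemma 1 supplies a source that fixes its density. Without hopping, Tchakaloff's theorem [13] allows $P'$ to have finite support.

Scheme IV of Ref. [5] also has a counterpart with hopping. Since $\ln(dP_{\lambda,\mu}/dP_0)$ is quadratic in the density, $P_{\lambda,\mu}$ minimizes the relative entropy to $P_0$ among measures with its first two correlators [14]. Evaluating that closure, however, amounts to solving the interacting problem. This motivates bounds that do not depend on the choice of closure.

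### C. Linear form of the flow

A *polynomial of degree at most $k$* is a finite sum of products of at most $k$ densities $n_x(\tau)$, possibly integrated over their times against finite signed measures. Thus $N$ and $X_x$ have degree one, and $S$ has degree two. Set

$$
c_\lambda=\frac1{2a}\sum_x(b+\dot\mu_{\lambda,x})^2,\qquad
\Theta=\int_0^1c_\lambda\,d\lambda,\qquad
A_\lambda=S-\dot\mu_\lambda\cdot X+c_\lambda. \tag{10}
$$

Completing the square in Eq. (2), and using $|\dot\mu_x|\le a+b+c_\lambda$, gives

$$
\alpha N^2\le A_\lambda\le(u+2c_\lambda)(1+N)^2,\qquad
\alpha=\frac a{2V},\quad u=a+b+\max|v_{xy}|. \tag{11}
$$

Define the positive measure $L_\lambda=\exp(w_\lambda-\int_0^\lambda c_s\,ds)\,\omega_\lambda$. Exponentiating the formal cumulant generating series turns Eq. (8), order by order, into

$$
\partial_\lambda L_\lambda(p)=-L_\lambda(A_\lambda p),\qquad L_0(p)=E_0p. \tag{12}
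$$

We use this only for $\deg p\le K-2$. Every moment involved is then bounded by the continuous function $L_\lambda((1+N)^K)$, which justifies the time integrations.

**Lemma 2.** If $p\ge0$ on $\Omega$ and $\deg p\le K-2$, then $L_\lambda(p)\le E_0p$. If $p$ also vanishes for $N\le M$, then $L_\lambda(p)\le e^{-\alpha\lambda M^2}E_0p$.

*Proof.* By Eqs. (11) and (12), $\partial_\lambda L_\lambda(p)\le0$ in the first case. In the second, $\partial_\lambda L_\lambda(p)\le-\alpha M^2L_\lambda(p)$. ∎

Any error dominated by a nonnegative polynomial can thus be estimated in the free theory.

## IV. Results and discussion

### A. Issue I: Consistency implies convergence

We compare a flow with the exact state at the same source through the total variation norm

$$
\mathcal E_\lambda=\big\|e^{w_\lambda-W(\lambda,\mu_\lambda)}\omega_\lambda-P_{\lambda,\mu_\lambda}\big\|,\qquad \|\nu\|=\sup_{|f|\le1}|\nu(f)|. \tag{13}
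$$

The relative error of the partition function is at most $\mathcal E_\lambda$, and $\|\omega_\lambda-P_{\lambda,\mu_\lambda}\|\le2\mathcal E_\lambda$.

**Theorem 1.**

(a) There are constants $c,C>0$, depending only on $\Delta$ and $\|t\|$, such that every consistent flow of order $K\ge2$ satisfies

$$
\mathcal E_\lambda\le(1+u+2\Theta)\,e^{\Theta+CV-cK},\qquad0\le\lambda\le1. \tag{14}
$$

(b) Fix the system, $\lambda\in(0,1]$, and $\Theta_0$. Then $\mathcal E_\lambda\le r^{K-o(K)}$, uniformly over consistent flows with $\Theta\le\Theta_0$.

The proof is in Appendix B. Equation (14) is an a posteriori bound, since the closure enters only through $\Theta$, which is computed from the running chemical potentials. It controls the whole worldline distribution, including observables that are not polynomials.

At fixed density, a poor closure might seem able to make $\Theta$ large. The next theorem excludes this at high order.

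**Theorem 2.** Fix the system (1). Let $\varepsilon_K$ be the supremum of $|\Gamma^K-\Gamma_1|$ over all consistent fixed-density flows of order $K$. Then

$$
r_{\rm loc}\le\liminf_{K\to\infty}\varepsilon_K^{1/K}\le\limsup_{K\to\infty}\varepsilon_K^{1/K}\le r. \tag{15}
$$

The uniform upper bound $r^{K-o(K)}$ also holds for $|\mu_1-\mu_1^*|$ and for the error of each correlator of fixed order at $\lambda=1$.

The proof is in Appendix C. The theorem needs neither weak coupling nor weak hopping, and the interaction affects only the $o(K)$ term. In contrast, the expansion of the partition function in $\lambda$ diverges at every coupling, since $W=\infty$ for all $\lambda<0$.

### B. Issue II: The required truncation order

Without hopping, Eq. (15) determines the rate exactly. For the SSBH model at mean occupation $\rho$,

$$
\varepsilon_K=\Big(\frac{\rho}{1+\rho}\Big)^{K+o(K)}\qquad\text{for every }g>0. \tag{16}
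$$

To exponential accuracy, this is the probability that the Kohn-Sham system holds more than $K$ particles. Asymptotically, each factor of $e$ in guaranteed accuracy costs $1/\ln(1+1/\rho)$ additional orders.

To see the dependence on volume, prescribe $\mu_\lambda=\lambda\mu$ with bounded $\mu_x$, and keep $a$, $b$, $u$, $\Delta$, and $\|t\|$ fixed. Then $\Theta=O(V)$. By Eq. (14), an order

$$
K=O\big(V+\ln(1/\epsilon)\big) \tag{17}
$$

gives the total grand potential to accuracy $\epsilon$. This holds in any dimension, whether or not the path crosses a phase transition of the infinite system. Linear growth with $V$ is necessary even for the free energy per site.

**Theorem 3.** Take $V$ decoupled sites with repulsion $g$ and $\rho_x=1$, and let

$$
\gamma_g=-\ln\sum_{n\ge0}2^{-n-1}e^{-gn(n-1)/2}>0.
$$

For $2\le K\le V$, there is a consistent fixed-density flow of order $K$ with

$$
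\Gamma_1-\Gamma^K\ge V\gamma_g-K\ln\frac{3eV}{K}-\ln4. \tag{18}
$$

There is also a consistent flow with $\mu_\lambda=0$ for which $w_1-W(1,0)$ obeys the same bound.

The construction is in Appendix C. When $K=o(V)$, consistency alone permits an error of order one per site. A closure meant to work at fixed order in the thermodynamic limit must use further information, such as clustering.

### C. Issue III: Fermions and continuum systems

Now let $h$ be any self-adjoint one-particle Hamiltonian with $\operatorname{Tr}e^{-h}<\infty$, and with $h>0$ for bosons. Spin, magnetic fields, and continuous space are allowed. Let

$$
U=\sum_{i<j}v(x_i,x_j),\qquad v\text{ bounded},\qquad U\ge2\alpha N^2-bN \tag{19}
$$

for some $\alpha>0$ and $b\ge0$. For fermions on a finite lattice this holds for every $v$, including attractive interactions, because $N$ is bounded. In a bounded container it holds if $v\ge0$ and $v$ exceeds a positive constant at short distances.

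The sources couple to finitely many observables $X_j=\sum_if_j(x_i)$, with bounded, real, linearly independent $f_j$. Fixed density means that their averages are fixed. This covers the full density on a finite lattice and the mean particle number of a continuum gas.

Polynomials are now built from time-ordered products of densities smeared with bounded functions and of copies of $U$, which count as degree two. The hierarchy again has the form (12). We call a flow *thermally consistent* if, for every $\lambda$, its correlators through order $K$ are those of the Gibbs state of some number-conserving Hamiltonian on the same Fock space. That Hamiltonian may contain arbitrary many-body terms and need not resemble the physical one. The exact flow is an example.

**Theorem 4.** For a fixed system of this kind, there is $c>0$ such that every thermally consistent fixed-density flow of order $K$ has error $O(e^{-cK/\ln K})$ in $\Gamma^K$, in $\mu_1$, and in each fixed correlator at $\lambda=1$. For fermions on a finite lattice, the error is at most $K^{-K/2}e^{O(K)}$. All bounds are uniform over the flows.

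The proof, in Appendix D, uses Hölder's inequality for traces in place of a positive path measure. It therefore applies in the presence of a sign problem.

## V. Summary and perspectives

The requirement inferred in Ref. [5] from one site is sufficient for convergence in finite interacting systems with hopping. For lattice bosons, every consistent closure converges exponentially at arbitrary coupling, with a rate bounded in terms of the Kohn-Sham occupation alone. The rate is optimal without hopping, and the guaranteed order for a prescribed source is linear in the volume. An operator form of consistency gives convergence for fermions and confined continuum gases.

The results also give convergent two-sided bounds. For a prescribed source, the moment equations and the positivity of $L_\lambda$ are linear constraints. The minimum and maximum of $L_1(1)$ under these constraints bracket the exact value, and Theorem 1 bounds the width of the bracket.

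Several questions remain. With hopping, we have located the optimal rate only between $r_{\rm loc}$ and $r$. We do not know whether the logarithm in Theorem 4 is needed, and singular continuum potentials are not covered. The theorems apply to flows that exist and remain consistent up to $\lambda=1$. They do not provide an efficient way to enforce consistency, which with hopping is an infinite-dimensional moment problem.

## Appendix A: Polynomial approximation

### 1. A particle-number filter

As in approximate inclusion-exclusion [15], we multiply a polynomial vanishing on consecutive integers by a factor built from orthogonal polynomials.

**Lemma 3.** Let $0<\eta<\gamma$, and let $M,D\ge1$ be integers. There are polynomials $\chi,\bar\chi$ of degree at most $D+M+1$ such that

- $\chi=1$ and $\bar\chi=0$ on $\{0,\dots,M\}$;
- $|\chi(n)|\le\bar\chi(n)$ for integers $n>M$;
- for a constant $C=C(\gamma,\eta)$,

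$$
\sum_{n\ge0}\bar\chi(n)e^{-\gamma n}\le(D+1)\,C^Me^{-(\gamma-\eta)D}. \tag{A1}
$$

*Proof.* Put $q=e^{-(\gamma-\eta)}$. The Meixner polynomial $\mathsf M(x)={}_2F_1(-k,-x;j+1;1-1/q)$ has degree $k$ and norm [16]

$$
\sum_{x\ge0}\binom{x+j}{j}q^x\,\mathsf M(x)^2=\frac{q^{-k}}{\binom{j+k}{k}(1-q)^{j+1}}.
$$

The binomial theorem gives $\mathsf M(-j-1)=q^{-k}$. Define

$$
\sigma(x)=\binom{x-1}{j}\big[q^k\,\mathsf M(x-j-1)\big]^2.
$$

Then $\sigma(0)=(-1)^j$, and $\sigma\ge0$ on the positive integers. Moreover,

$$
\sum_{x\ge1}q^x\sigma(x)=\frac{q^{j+2k+1}}{1-q}\left[\binom{j+k}{k}q^k(1-q)^j\right]^{-1}.
$$

For given $l=j+k$, choose $k=\lfloor(l+1)q\rfloor$. The bracket is then the largest probability of a binomial distribution, so it is at least $1/(l+1)$. The degree $l+k$ of $\sigma$ starts at zero and grows by one or two when $l$ increases. We can therefore make it $D-1$ or $D$, which gives

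$$
\sum_{x\ge1}q^x\sigma(x)\le\frac{(D+1)q^D}{1-q}. \tag{A2}
$$

Let $\mathcal L_m$ be the Lagrange basis on $\{0,\dots,M\}$, and set

$$
\chi(n)=(-1)^j\sum_{m=0}^M\mathcal L_m(n)\sigma(n-m),\qquad
\bar\chi(n)=(M+1)2^M\binom n{M+1}\sum_{m=0}^M\sigma(n-m).
$$

The first property is immediate. The second follows from $|\mathcal L_m(n)|=\frac{M+1}{n-m}\binom Mm\binom n{M+1}$ for $n>M$. The third follows from Eq. (A2) and $\binom n{M+1}\le\eta^{-M-1}e^{\eta n}$. ∎

Write $\chi_\pm=\chi\pm2\bar\chi$. On the nonnegative integers,

$$
|\chi|\le\chi_+\le1_{n\le M}+3\bar\chi,\qquad
\max\{1_{n>M},|1-\chi|\}\le1-\chi_-\le1_{n>M}+3\bar\chi. \tag{A3}
$$

### 2. Interpolation independent of dimension

**Lemma 4.** For each integer $R\ge1$, there is a linear map $\mathcal I$ from bounded functions on $\mathbb Z^d$ to polynomials of degree at most $2R$ such that

$$
|F(y)-\mathcal IF(y)|\le2\|F\|_\infty\big(2e\|y\|_1/R\big)^{2R}. \tag{A4}
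$$

*Proof.* In one variable, use Newton interpolation at the nodes $z_0,z_1,\ldots=0,1,-1,2,-2,\ldots$, with basis $b_j(y)=\prod_{i<j}(y-z_i)/j!$. Each initial set of nodes consists of consecutive integers. The coefficient of $b_j$ is therefore a $j$th finite difference, bounded by $2^j\|F\|_\infty$.

If $b_j(y)\ne0$, the numbers $|y-z_i|$ with $i<j$ are distinct positive integers not exceeding $2|y|$. Hence $|b_j(y)|\le\binom{2|y|}{j}$.

Let $\mathcal IF$ be the tensor-product Newton series truncated at total degree $2R$. It equals $F$ when $\|y\|_1\le R$, since all omitted terms vanish. Otherwise, Vandermonde's identity gives

$$
|\mathcal IF(y)|\le\|F\|_\infty\sum_{j\le2R}2^j\binom{2\|y\|_1}{j}\le\|F\|_\infty\big(2e\|y\|_1/R\big)^{2R}.
$$

The last expression also bounds $|F(y)|$. ∎

## Appendix B: Proof of Theorem 1

Let $L_\lambda^*=\exp(-\int_0^\lambda A_s\,ds)P_0$ be the exact solution of Eq. (12). The empty path gives $L_\lambda^*(1)\ge e^{-\Theta}(1-r)^V$, so

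$$
\mathcal E_\lambda\le e^\Theta(1-r)^{-V}\|L_\lambda-L_\lambda^*\|. \tag{B1}
$$

Take $0<\eta<\Delta/4$ and positive integers $M,R$ with $D=K-M-4R-5\ge1$. Apply Lemma 3 with $\gamma=\Delta-3\eta$.

**Step 1: Approximation on a time grid.** Fix a dyadic grid $0=\tau_0<\tau_1<\cdots$. Collect $n(0)$ and the increments $n(\tau_{i+1})-n(\tau_i)$ into an integer vector $y$. Then

$$
\|y\|_1\le Q:=N+\sum_i|n(\tau_{i+1})-n(\tau_i)|^2,
$$

and $Q$ is a polynomial of degree two.

Let $F$ be a bounded function of the grid values that vanishes for $N>M$. Extend it by zero to all integer vectors, and put $\Pi F=\chi(N)\,\mathcal IF$. Treating $N\le M$ and $N>M$ separately, Eqs. (A3) and (A4) give

$$
|F-\Pi F|\le\|F\|_\infty B,\qquad B=2\chi_+(N)(2eQ/R)^{2R}. \tag{B2}
$$

The polynomial $(1+N)^2B$ is nonnegative and has degree at most $K-2$, however fine the grid is.

**Step 2: Sectors with $N\le M$.** Let $A_s^{\rm g}$ be the Riemann sum for $A_s$ on the grid. It also obeys Eq. (11). For a grid function $|f|\le1$, define

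$$
F_s=f\,1_{N\le M}\exp\Big(-\int_s^\lambda A^{\rm g}_{s'}\,ds'\Big).
$$

These functions satisfy $|F_s|\le1$ and lie in a finite-dimensional space. Equation (12) gives

$$
\frac d{ds}L_s(\Pi F_s)=L_s\Big(\big[\Pi(A_s^{\rm g}F_s)-A_s^{\rm g}F_s\big]+A_s(F_s-\Pi F_s)+(A_s^{\rm g}-A_s)F_s\Big).
$$

By Eqs. (11) and (B2), the first two terms together are bounded in modulus by $2(u+2c_s)(1+M)^2(1+N)^2B$. Lemma 2 bounds their contribution by the corresponding free expectation. By the Cauchy-Schwarz inequality and Lemma 2, the third term contributes at most $\|A_s^{\rm g}-A_s\|_{L^2(P_0)}$.

Integrating, and using Eq. (B2) at both endpoints, we obtain

$$
|L_\lambda(F_\lambda)-E_0F_0|\le2(1+u+2\Theta)(1+M)^2E_0[(1+N)^2B]+\int_0^\lambda\|A_s^{\rm g}-A_s\|_{L^2(P_0)}\,ds.
$$

Now refine the grid with $f$ fixed. By dominated convergence, the last integral vanishes and $E_0F_0\to L_\lambda^*(f1_{N\le M})$. Under $P_0$, we have $Q\to N+2N_{\rm hop}$ and $Q\le N+2N_{\rm hop}^2$. The latter has all moments by Eqs. (4) and (5). From now on, $B$ is evaluated at $Q=N+2N_{\rm hop}$.

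Grid functions generate the $\sigma$-algebra of $\Omega$. The supremum over $f$ therefore gives the total variation on $\{N\le M\}$.

**Step 3: Sectors with $N>M$.** Lemma 2, applied to $1-\chi_-$, gives

$$
L_\lambda(N>M)\le e^{-\alpha\lambda M^2}\big[P_0(N>M)+3E_0\bar\chi\big].
$$

Equation (11) gives the same bound for $L^*_\lambda$ without the last term. With $\zeta=E_0[(1+N)^2B]+E_0\bar\chi$, we conclude that

$$
\|L_\lambda-L_\lambda^*\|\le2(1+u+2\Theta)(1+M)^2\zeta+2e^{-\alpha\lambda M^2}P_0(N>M). \tag{B3}
$$

**Step 4: The free expectation.** For every $\theta>0$,

$$
(2eQ/R)^{2R}\le(4/\theta)^{2R}e^{\theta Q}.
$$

On $\{N\le M\}$, use Eq. (5) with arbitrary $\theta$. On $\{N>M\}$, use it with $\psi^{-1}(\eta)$ in place of $\theta$. There we also use $(1+n)^2\le C_\eta e^{\eta n}$ and, from Eq. (4), $P_0(N=n)\le(1-e^{-\eta})^{-V}e^{-(\Delta-\eta)n}$. Equation (A1) then yields

$$
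\zeta\le2(1+M)^2e^{\psi(\theta)M}(4/\theta)^{2R}+(D+1)\,C_\eta^{V+M+R}e^{-(\Delta-4\eta)D}, \tag{B4}
$$

where $C_\eta$ depends only on $\eta$, $\Delta$, and $\|t\|$.

**Step 5: Choice of parameters.** For part (a), take

$$
\eta=\Delta/8,\qquad\theta=4e,\qquad M=\lceil\delta K\rceil,\qquad R=\lceil\psi(4e)\rceil M.
$$

Choose $\delta>0$ and $K_0$, depending only on $\Delta$ and $\|t\|$, so that $D\ge K/2$ and $C_\eta^{M+R}\le e^{\Delta K/8}$ for $K\ge K_0$. Then

$$
\zeta\le2(1+M)^2e^{-M}+KC_\eta^Ve^{-\Delta K/8},\qquad P_0(N>M)\le(1-e^{-\eta})^{-V}e^{-7\Delta M/8}.
$$

Equations (B1) and (B3) give Eq. (14). For $K<K_0$, use $\|L_\lambda-L_\lambda^*\|\le2$ and enlarge $C$.

For part (b), take $M=\lceil K^{2/3}\rceil$ and $R=\lceil\delta K\rceil$ with $0<\delta<1/4$. Fix $\theta$ so large that $(4/\theta)^{2\delta}\le r$. The last term of Eq. (B3) decays faster than any exponential. Uniformly over the flows,

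$$
\limsup_{K\to\infty}\mathcal E_\lambda^{1/K}\le\max\big\{r,\;C_\eta^\delta\,e^{-(\Delta-4\eta)(1-4\delta)}\big\}.
$$

Let $\delta\to0$ and then $\eta\to0$. ∎

The proof also applies on any initial interval $[0,\lambda_1]$, with $\Theta$ integrated only over that interval.

## Appendix C: Fixed density and lower bounds

### 1. Upper bound in Theorem 2

Suppose that $\Theta$ is bounded and $\mathcal E_\lambda\le1/2$. Lemma 2 and the lower bound on $L^*_\lambda(1)$ then bound each fixed moment of $N$, under both $\omega_\lambda$ and $P_{\lambda,\mu_\lambda}$, uniformly for large $K$. For a polynomial $p$ of degree $k$, split the expectation at $1+N=\mathcal E_\lambda^{-1/(k+j)}$. This gives

$$
|\omega_\lambda(p)-P_{\lambda,\mu_\lambda}(p)|\le C_{p,j}\,\mathcal E_\lambda^{\,j/(k+j)},\qquad K\ge k+j+2, \tag{C1}
$$

for every fixed $j\ge1$.

At fixed density, Eq. (12) implies

$$
\operatorname{Cov}_{\omega_\lambda}(X,X)\,\dot\mu_\lambda=\operatorname{Cov}_{\omega_\lambda}(X,S). \tag{C2}
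$$

By Lemma 1, there is a compact tube $|\mu-\mu^*_\lambda|\le d$ on which $W$ is smooth and its Hessian in $\mu$ is at least $\kappa>0$. On this tube, the solution $\dot\mu$ of Eq. (C2) with exact covariances has norm at most some $v_0$. Let $c_*$ be the maximum of $c_\lambda$ over $|\dot\mu|\le v_0+1$.

Given a consistent flow, let $[0,\lambda_1]$ be the largest interval on which it stays in the tube and $\int_0^\lambda c_s\,ds\le c_*+1$. On this interval, Theorem 1(a) and Eq. (C1) show that the means and covariances differ from their exact values at $(\lambda,\mu_\lambda)$ by $o(1)$, uniformly over the flows.

For large $K$, Eq. (C2) therefore gives $|\dot\mu_\lambda|\le v_0+1$, and hence $\int_0^{\lambda_1}c_s\,ds\le c_*$. Strong convexity gives

$$
\kappa|\mu_\lambda-\mu_\lambda^*|\le|\nabla_\mu W(\lambda,\mu_\lambda)-\rho|=|P_{\lambda,\mu_\lambda}(X)-\omega_\lambda(X)|=o(1). \tag{C3}
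$$

Neither condition defining $\lambda_1$ is saturated, so $\lambda_1=1$ and $\Theta\le c_*$.

Theorem 1(b) now gives $\mathcal E_1\le r^{K-o(K)}$. Since $j$ is arbitrary, Eqs. (C1) and (C3) give the same exponential rate for the moments and for $\mu_1-\mu_1^*$. The exact quantities are smooth in $\mu$, so the rate also holds for $\Gamma^K$ and for the correlators at $\mu_1^*$. ∎

### 2. Lower bound in Theorem 2

We construct a perturbation of $P_0$ that the first $K$ correlators cannot detect. Bounded analytic functions are used for a similar purpose in statistical lower bounds [17].

Choose a site $x$ with $\rho_x/(1+\rho_x)=q:=r_{\rm loc}$. For small sources $J_i$ and $|z|\le1$, the free-boson trace formula gives

$$
E_0\Big[z^{n_x(0)}e^{\sum_iJ_in_{x_i}(\tau_i)}\Big]=\frac{\det(1-e^{-h})}{\det(1-T_JD_z)}.
$$

Here $T_J$ is the time-ordered one-particle propagator, and $D_z$ multiplies its $x$th column by $z$. The denominator is affine in $z$. The coefficient of $z^m$ therefore has the form $c(J)q(J)^m$, with $q(0)=q$.

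Differentiating in $J$ shows that, for $\deg p\le K$,

$$
E_0[p\,1_{n_x(0)=m}]=q^m\times(\text{a polynomial in $m$ of degree at most $K$}).
$$

Consequently, if $\Phi(z)=\sum_m\varphi(m)z^m$ is bounded in the unit disk and vanishes to order $K+1$ at $q$, then $E_0[p\,\varphi(n_x(\tau))]=0$. Time-translation invariance extends this from $\tau=0$ to every $\tau$.

Let $\mathcal B(z)=(q-z)/(1-qz)$ and $M=\lceil K^{2/3}\rceil$. Let $T(z)$ be the degree-$M$ Taylor polynomial of $(q/\mathcal B(z))^{K+1}$. This function is bounded by an absolute constant on $|z|=q/(2K)$. Cauchy's estimate shows that the supremum of $T$ on the unit disk satisfies

$$
1\le\|T\|_\infty\le C(M+1)(2K/q)^M=e^{o(K)}.
$$

Take $\Phi=\mathcal B^{K+1}T/(2\|T\|_\infty)$. Since $|\mathcal B|\le1$ in the disk,

$$
|\varphi(m)|\le\tfrac12,\qquad\varphi(0)=q^{K+o(K)},\qquad\varphi(1)=\dots=\varphi(M)=0.
$$

The probability measure

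$$
P'=\Big[1+\int_0^1\varphi(n_x(\tau))\,d\tau\Big]P_0
$$

has the free correlators through order $K$. Through Eq. (9), it defines a consistent fixed-density flow.

Let $W'$ be defined from $P'$ as in Eq. (6). Since $|W'-W|\le\ln2$, Eq. (7) bounds the final source $\mu'$ of this flow uniformly in $K$. For large $K$,

$$
e^{W'(1,\mu')-W(1,\mu')}-1\ge\varphi(0)P_{1,\mu'}(N=0)-\tfrac12P_{1,\mu'}(N>M)\ge c\,\varphi(0),
$$

because the first probability is bounded below and the second is $O(e^{-\alpha M^2})$. Hence

$$
\Gamma^K=\mu'\cdot\rho-W'(1,\mu')\le\Gamma_1-\ln[1+c\,\varphi(0)].
$$

This proves the first inequality in Eq. (15). ∎

### 3. Proof of Theorem 3

We use the standard construction of $K$-wise independent variables from linear codes [18]. Under $P_0$, the occupations are static and independent, and $P_0(n_x=1)=1/4$.

Let $m$ be the least integer with $4^m>(3eV/K)^K$. We can successively choose vectors $\mathbf u_1,\dots,\mathbf u_V\in\mathbb F_4^m$ so that any $K$ are linearly independent. Indeed, each step excludes at most $\sum_{i\le K}\binom Vi3^i\le(3eV/K)^K$ vectors.

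Draw $\boldsymbol\xi\in\mathbb F_4^m$ uniformly. Put $n_x=1$ if $\boldsymbol\xi\cdot\mathbf u_x=0$. Otherwise, draw $n_x$ independently from the free distribution conditioned on $n_x\ne1$. The resulting measure $P'\le4^VP_0$ agrees with $P_0$ on any $K$ sites, so Eq. (9) gives consistent flows.

The configuration $n\equiv1$ has $P'$-probability at least $4^{-m}$, with $S=0$ and $X=\rho$. Hence $W'(1,\mu)\ge\mu\cdot\rho-m\ln4$ for every $\mu$. This gives $\Gamma^K\le m\ln4$ at fixed density and $w_1\ge-m\ln4$ at zero source.

The exact values satisfy $\Gamma_1\ge-W(1,0)=V\gamma_g$. Both claims follow from $m\ln4\le K\ln(3eV/K)+\ln4$. ∎

## Appendix D: Proof of Theorem 4

In this appendix, $E_0$ is the free time-ordered expectation, and $S$ and $X_j$ denote time averages of the corresponding operators. Take $c_s=(b+\|\dot\mu_s\cdot f\|_\infty)^2/(4\alpha)$. Then $A_s$ is the time average of an operator lying between $\alpha N^2$ and $k_s(1+N)^2$, where $k_s\le C(1+c_s)$. Write $\bar k=\int_0^1k_s\,ds$, and assume first that $\Theta=\int_0^1c_s\,ds$ is bounded.

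Let $H'$ be any representing Hamiltonian. In the $n$-particle sector, Hölder's inequality for Schatten norms gives

$$
\Big|\operatorname{Tr}_n\prod_iO_ie^{-\delta_iH'}\Big|\le\operatorname{Tr}_ne^{-H'}\prod_i\|O_i\|_n,\qquad\delta_i\ge0,\quad\sum_i\delta_i=1.
$$

Thus, for a polynomial $q(N)$,

$$
\Big|L_s\Big(q(N)\prod_iO_i\Big)\Big|\le L_s\Big(|q(N)|\prod_i\|O_i\|_N\Big). \tag{D1}
$$

If $q\ge0$, we also have $L_s(qA_s)\ge\alpha L_s(qN^2)$. Lemma 2 therefore holds for polynomials in $N$.

Fix $\gamma>0$ with $E_0e^{2\gamma N}<\infty$, and apply Lemma 3 with $\eta=\gamma/2$ and $D=\lfloor K/2\rfloor$. For $M=o(K)$ and large $K$,

$$
E_0[\bar\chi\,e^{\gamma N}]\le e^{-\gamma K/5}. \tag{D2}
$$

Let $O$ be a fixed time-ordered product of degree $k$, normalized so that the product of its sector norms is at most $(1+N)^k$. Define

$$
\Psi_s=\int_s^\lambda A_{s'}\,ds',\qquad p_s=\chi(N)\,O\sum_{i=0}^{\ell}\frac{(-\Psi_s)^i}{i!}.
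$$

Factors commute under time ordering, so Eq. (12) telescopes:

$$
\frac d{ds}L_s(p_s)=-\frac1{\ell!}L_s\big(\chi\,O\,A_s(-\Psi_s)^\ell\big).
$$

The exact solution $L_s^*$ obeys the same identity with the same initial value. Subtract the two identities and integrate. Estimate the right-hand sides, and the remaining term $(1-\chi)O$, using Eqs. (A3) and (D1) and Lemma 2. With $\nu=k+2\ell+2$, this gives

$$
|L_\lambda(O)-L_\lambda^*(O)|\le\frac{2\bar k^{\ell+1}}{\ell!}E_0[\chi_+(1+N)^\nu]+2e^{-\alpha\lambda M^2}E_0[(1-\chi_-)(1+N)^k], \tag{D3}
$$

provided $D+M+1+\nu\le K-2$.

Choose $\ell=\lfloor\delta K/\ln K\rfloor$ and $M=\lfloor\delta\sqrt\ell\rfloor$, which meet this condition for large $K$. There are three contributions.

1. The part of the first term with $N\le M$ is at most $K^{O(1)}(4e\bar k\delta^2)^\ell$, since $\ell!\ge(\ell/e)^\ell$.
2. For its part with $N>M$, use $(1+N)^\nu\le\nu!\,\gamma^{-\nu}e^{\gamma(1+N)}$, $\nu!/\ell!\le K^{\ell+k+2}$, and Eq. (D2). The result is at most $e^{(\delta-\gamma/5)K+o(K)}$.
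3. By Eqs. (A3) and (D2), the second term is $e^{-\alpha\lambda M^2}\,o(1)$, with the $o(1)$ independent of $\lambda$.

For small $\delta$, the error therefore tends to zero uniformly in $\lambda$, and is $O(e^{-cK/\ln K})$ at $\lambda=1$. The vacuum sector bounds $L^*_\lambda(1)$ from below. The same estimates thus hold for $w_\lambda-W(\lambda,\mu_\lambda)$ and for normalized correlators.

For fermions on a finite lattice, $N$ is bounded and we may take $\chi=\chi_\pm=1$. Then $\ell=\lfloor(K-k-4)/2\rfloor$ is allowed, and Eq. (D3) is at most $C^{\ell+1}/\ell!=K^{-K/2}e^{O(K)}$.

It remains to bound $\Theta$. Lemma 1 carries over, with the Peierls-Bogoliubov inequality in place of Jensen's. Smoothness for $\lambda>0$ or $\|\mu\cdot f\|_\infty<\gamma$ follows from the sectorwise Duhamel expansion, Eq. (D1), and Eq. (19). The Hessian is the Duhamel covariance, which is positive definite because no nontrivial combination of the $X_j$ is a multiple of the identity.

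The continuation argument of Appendix C.1 uses only these facts and the uniform convergence of the averages of $X$, $S$, $XX$, and $XS$, which Eq. (D3) supplies on every initial interval. It bounds $\Theta$ for large $K$. Equation (C3) then transfers the stated rates to $\mu_1$, to $\Gamma^K$, and to the correlators. ∎
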